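# A fourth-order extension of planar LANS-α, and the limits of Kelvin filtering in a mixing layer

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simulations of a mixing layer, Geurts and Holm found the LANS-α model more accurate than the Leray model on grids with spacing $h\le\alpha$, but less robust. We identify a mechanism behind each side of this trade-off and construct a closure that separates the two. The closure coincides with LANS-α on planar flows and obeys Squire's theorem. In three dimensions it has global smooth solutions at every Reynolds number, including infinity. Its spectral discretisation approximates smooth Navier–Stokes flow with error $O(\alpha^4+h^4)$, uniformly in the Reynolds number, whereas both earlier models are of second order. We also prove that imposing the filtered Kelvin theorem in three dimensions causes an error that no standard filter removes. If $\alpha\to0$ and $\alpha^2Re\to\infty$, certain vanishing perturbations of the tanh layer grow into streamwise rolls whose amplitude is independent of $\alpha$. The momentum thickness is then wrong at order one. From the same data, the Navier–Stokes equations, the Leray model and the new closure stay laminar. All results are analytical.

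## 1 Introduction

### 1.1 Regularisation modelling of turbulent mixing

Large eddy simulation (LES) requires a closure for the stress exerted by the scales below the filter width. In ***regularisation modelling*** one alters the convective nonlinearity and reads off the closure afterwards. The Leray model [2, 3] smooths the transport velocity. The LANS-α model [4, 5] also imposes Kelvin's circulation theorem on loops carried by the smoothed velocity.

Geurts and Holm [1] tested both in a temporal mixing layer. At $Re=50$, LANS-α predicted the momentum thickness better, most visibly in the early stages. It also produced more small-scale activity, needed a finer grid, and was less robust. They left this trade-off as a subject for further study.

### 1.2 Accuracy, robustness and circulation

Later simulations showed an accumulation of sub-filter energy in LANS-α and a resolution requirement growing like $Re^{1/2}$ [6, 7]. For smooth inviscid flow, convergence at rate $\alpha^2$ was proved by Linshiz and Titi [8] for LANS-α and by Schindler and Wiedemann [9] for the Leray model. Cao and Titi [10] treated the planar viscous case, and Connors [11] treated finite elements with $\alpha=h$.

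Some of the desirable properties are available separately. Deconvolution raises the order of the Leray model [12] and of LANS-α [13]. Verstappen [14] built high-order regularisations on the skew-symmetry of convection, a principle that we also use. The simplified Bardina model is globally regular without viscosity [15], as is the Leray model with a stronger filter [9]. Among these, the filtered circulation theorem is kept only by the models of [13], and Theorem 2 shows that they share the spurious mixing of LANS-α. We know of no earlier closure with all the properties in Theorem 1.

The linear mechanism behind Theorem 2 has precedents. Fabijonas and Holm [16] studied exact plane waves on linear flows in LANS-α and found the greatest enhancement of elliptic instability at wavenumber $1/\alpha$. Uniform shear is a limiting case of their flows. For second-order fluids, a cellular instability of shear flow and the failure of Squire's theorem go back to Giesekus [17] and Lockett [18]. What we add is a nonlinear theorem for a mixing layer and a general filter, with an amplitude that survives the limit $\alpha\to0$.

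### 1.3 Outline of the paper

Section 2 analyses the two existing models and introduces the new closure. Section 3 proves its regularity and accuracy. Section 4 compares the models in a mixing layer, and section 5 concludes.

## 2 Regularisation models and their implied closures

We first locate the accuracy of LANS-α in planar flow (subsection 2.1) and its excess activity in streamwise rolls (subsection 2.2). Subsection 2.3 then defines a closure that keeps the first and removes the second.

### 2.1 Leray and Kelvin filtering

Put $\nu=1/Re$ and $\omega=\nabla\times u$. All velocity fields are solenoidal. The filter and its spanwise transfer function are

$$\bar u(x)=Lu(x)=\int u(x-\alpha x')\,dG(x'),\qquad H(s)=\int\cos(sx_3)\,dG(x).$$

We call the filter ***admissible*** if:

- $G$ is a signed measure of mass one, even in each coordinate;
- $\int e^{c|x|}\,d|G|<\infty$ for some $c>0$;
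- $H(\kappa)=\frac12$ for some $\kappa>0$.

The last condition holds for every integrable kernel, because $H$ is then continuous and passes from 1 to 0. The top-hat, Gaussian and Helmholtz filters are admissible. So are their deconvolved versions $1-(1-L)^m$ and the Simpson filter used in [1].

The Leray and ***Kelvin-filtered*** equations are

$$\partial_tu+\bar u\cdot\nabla u+\nabla\pi=\nu\Delta u, \tag{1}$$

$$\partial_tu-\bar u\times\omega+\nabla\pi=\nu\Delta u. \tag{2}$$

LANS-α is (2) with the Helmholtz filter $L=\Lambda^{-1}$, where $\Lambda=1-\alpha^2\Delta$.

For this filter $\bar u-u=\alpha^2\Delta\bar u=-\alpha^2\nabla\times\bar\omega$. Up to gradients, the nonlinearities of (1) and (2) therefore differ from that of Navier–Stokes by

$$\alpha^2\,\Delta u\cdot\nabla u+O(\alpha^4)\qquad\text{and}\qquad\alpha^2\,\omega\cdot\nabla\omega+O(\alpha^4), \tag{3}$$

respectively. Neither leading term is a gradient in general. The Leray term survives in the plane, for example for the streamfunction $\cos x_1+\cos(x_1+x_2)$. The LANS-α term vanishes for every planar flow.

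### 2.2 Fourier analysis of streamwise rolls

Consider flows independent of the streamwise coordinate $x_1$. For a length $\varepsilon$, put $y=x_2$ and $\zeta=x_3/\varepsilon$, and write

$$u=(\theta,\,-\psi_\zeta,\,\varepsilon\psi_y),\qquad \Omega=\varepsilon\omega_1=D\psi,\qquad D=\varepsilon^2\partial_y^2+\partial_\zeta^2 .$$

With $\{f,f'\}=f_yf'_\zeta-f_\zeta f'_y$, the streamwise components of (2) and of its curl are

$$\partial_t\theta+\{\bar\psi,\theta\}=\nu\Delta\theta,\qquad \partial_t\Omega+\{\bar\psi,\Omega\}=\{\bar\theta,\theta\}+\nu\Delta\Omega. \tag{4}$$

We use solutions with $\theta$ even and $\psi$ odd in $\zeta$. These have no mean spanwise flow, and (4) is then equivalent to (2).

The term $\{\bar\theta,\theta\}$ lets the streamwise velocity drive the cross-flow. There is no such coupling in the Navier–Stokes or Leray equations.

Take a uniform shear $\theta=Sy+\phi$, with $\phi\propto\cos\zeta$ and $\Omega\propto\sin\zeta$ independent of $y$. Then (4) reduces exactly to

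$$\partial_t\begin{pmatrix}\phi_\zeta\\ \Omega\end{pmatrix}=\left[S\begin{pmatrix}0&H\\1-H&0\end{pmatrix}-\frac{\nu}{\varepsilon^2}\right]\begin{pmatrix}\phi_\zeta\\ \Omega\end{pmatrix},\qquad H=H(\alpha/\varepsilon). \tag{5}$$

For $0<H<1$ the growth rate is $S\sqrt{H(1-H)}-\nu/\varepsilon^2$. Its inviscid maximum is $S/2$, attained at $\varepsilon=\alpha/\kappa$. This value depends neither on the filter nor on $\alpha$. For comparison, the largest Kelvin–Helmholtz rate of the tanh profile is about $0.19$ times its peak shear [19].

### 2.3 The planar-Kelvin closure

The new closure uses the Helmholtz filter. For wavevectors $p$, $q$ and $k=p+q$, write

$$P=|p|^2,\qquad Q=|q|^2,\qquad K=|k|^2,\qquad \xi=q\cdot k=\tfrac12(Q+K-P),$$

$$e_1=P+Q+K,\qquad e_2=PQ+QK+KP,\qquad e_3=PQK.$$

Define a modified transport of a scalar or vector $b$ by a solenoidal field $a$:

$$\widehat{\mathcal T(a,b)}(k)=\sum_{p+q=k}i\,(\hat a(p)\cdot q)\,g\,\hat b(q),\qquad g=1+\alpha^2e_1+\alpha^4\xi e_1+\alpha^6(\xi e_2-e_3). \tag{6}$$

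Since $g$ is a polynomial, $\mathcal T$ is a bilinear differential operator. Let $N=1-\alpha^2\Delta+\alpha^4\Delta^2$. The ***planar-Kelvin (PK) closure*** is

$$\partial_tu+N^{-1}\mathcal T(\bar u,\bar u)+\nabla\pi=\nu\Delta u,\qquad u=\Lambda\bar u. \tag{7}$$

The symbol of $N\Lambda$ is $\lambda(k)^2=1+2\alpha^2K+2\alpha^4K^2+\alpha^6K^3$. It defines the norm

$$\|\bar u\|_\alpha^2=\int\bar u\cdot N\Lambda\bar u=\int\big(\bar u\cdot u+\alpha^2|\nabla u|^2\big)\ \ge\ \|u\|_{L^2}^2 .$$

**Relation to LES.** Because $\hat a(p)\cdot q=\hat a(p)\cdot k$, equation (7) is the Navier–Stokes equation for $\bar u$ with an added force $-\partial_jm_{ij}$, where

$$\hat m_{ij}(k)=\sum_{p+q=k}\Big(\frac{g}{\lambda(k)^2}-1\Big)\,\hat{\bar u}_j(p)\,\hat{\bar u}_i(q).$$

The reason for the choice of $g$ is the following identity.

**Lemma 1.** *Let $F(s)=s+\alpha^2s^2$. Then $\xi g+F(P)-\alpha^2F(Q)F(K)$ is symmetric in $P,Q,K$.*

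*Proof.* By scaling take $\alpha=1$. Write $\equiv$ for equality up to a symmetric polynomial. Since $\xi=\frac12e_1-P$, we have $\xi\equiv-P$ and $\xi^2\equiv P^2-Pe_1\equiv QK$. Hence

$$\xi g=\xi(1+e_1-e_3)+\xi^2(e_1+e_2)\equiv-P-Pe_1+Pe_3+QK(e_1+e_2).$$

Now use $-Pe_1\equiv-P^2+QK$, $\;QKe_1\equiv QK(Q+K)$ and $Pe_3+QKe_2=Q^2K^2+e_1e_3$. The result is $\xi g\equiv-P-P^2+QK(1+Q)(1+K)$. ∎

## 3 Regularity and accuracy of the PK closure

We work on the three-dimensional torus of side $2\pi$, with $0<\alpha\le1$ and $0\le\nu\le1$. Let $\Pi_h$ project onto solenoidal fields with wavenumbers $|k|\le\pi/h$. Let $u_h$ be the Galerkin solution of (7) with data $\Pi_hu(0)$. We allow $h=0$, meaning no truncation.

**Theorem 1.** *The PK closure has the following properties.*

*(a) It conserves momentum, is Galilean invariant, and satisfies $\frac{d}{dt}\|\bar u\|_\alpha^2=-2\nu\|\nabla\bar u\|_\alpha^2$.*

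*(b) If a flow is independent of the coordinate along a unit vector $e$, its components perpendicular to $e$ obey the two-dimensional LANS-α equation*

$$\partial_t\omega_e+\bar u\cdot\nabla\omega_e=\nu\Delta\omega_e,\qquad\omega_e=e\cdot\omega, \tag{8}$$

*whatever the component along $e$ may be.*

*(c) Smooth data give a unique global smooth solution, also when $\nu=0$. For all $m$ and $T$ one has $\|u_h-u\|_{L^2}\le Ch^m$ on $[0,T]$, where $C$ depends on $m,T,\alpha$ and the data but not on $\nu$.*

*(d) Let $w$ solve the Navier–Stokes equations with the same $\nu$ and the same data, and let $\|w\|_{H^6}\le A$ on $[0,T]$. Then, with an absolute constant $C$,*

$$\|u_h(t)-w(t)\|_{L^2}\le CA\,e^{CAt}\,(\alpha^4+h^4),\qquad0\le t\le T. \tag{9}$$

The bound (9) also holds for $\bar u_h-\bar w$, since $L$ is a contraction. For smooth flow, the rule $h\le\alpha$ therefore delivers fourth-order accuracy at every Reynolds number. By (b), the estimate applies to planar LANS-α as well.

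### 3.1 Conservation laws and planar flow

*Proof of (a).* Momentum is conserved because the closure is the divergence of a stress. For $p=0$ we have $Q=K=\xi$ and $g=\lambda(k)^2$. A constant field $a$ therefore gives $\mathcal T(a,b)=a\cdot\nabla N\Lambda b$ and $\mathcal T(b,a)=0$. This is Galilean invariance.

The exchange $q\leftrightarrow-k$ leaves $g$ unchanged and reverses the sign of $\hat a(p)\cdot q$. Hence

$$\int\mathcal T(a,b)\cdot c=-\int\mathcal T(a,c)\cdot b. \tag{10}$$

Pairing (7) with $N\bar u$ gives the energy law. ∎

*Proof of (b).* All wavevectors are perpendicular to $e$, so $e\cdot a$ drops out of (6). The perpendicular components therefore form a closed system. Write their filtered velocity as $\nabla^\perp\Psi$, so that $\hat\omega_e(q)=-F(Q)\hat\Psi(q)$. The curl of their nonlinear term $\mathcal T$ has Fourier coefficient

$$\sum_{p+q=k}(p^\perp\!\cdot q)\,\xi g\,\hat\Psi(p)\hat\Psi(q).$$

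The factor $p^\perp\!\cdot q$ is antisymmetric in $p,q$. By Lemma 1 we may replace $\xi g$ by $-F(P)+\alpha^2F(Q)F(K)$, and then $-F(P)$ by $F(Q)$. This gives

$$\big(1+\alpha^2F(K)\big)\sum_{p+q=k}(p^\perp\!\cdot q)\,F(Q)\,\hat\Psi(p)\hat\Psi(q),$$

which is the coefficient of $N(\bar u\cdot\nabla\omega_e)$. ∎

This calculation is an identity between differential operators, so it also applies to a parallel flow $(U(x_2),0,0)$. A normal mode with horizontal wavevector at angle $\vartheta$ to the stream is independent of one horizontal direction $e$. If its planar part vanishes, (10) shows that it cannot grow. Every growing mode therefore projects onto a growing mode of planar LANS-α about $U\cos\vartheta$. This is ***Squire's theorem*** [20] for the closure.

### 3.2 Regularity and error estimates

Let $k_-$ and $k_+$ be the smallest and largest of $|p|,|q|,|k|$. Two of these three numbers are at least $k_+/2$, so

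$$|g|\le C(1+\alpha k_+)^6\le C\lambda(p)\lambda(q)\lambda(k).$$

Young's inequality then gives

$$\Big|\int\mathcal T(a,V)\cdot b\Big|\le C[V]\,\|a\|_\alpha\|b\|_\alpha,\qquad[V]=\sum_q|q|\lambda(q)|\hat V(q)|. \tag{11}$$

For a field $V=\Pi_hV$, define the residual $r=N\Lambda(\partial_t-\nu\Delta)V+\Pi_h\mathcal T(V,V)$. Subtract this from the Galerkin equation and pair with $\bar u_h-V$. By (10) and (11),

$$\frac{d}{dt}\|\bar u_h-V\|_\alpha\le C[V]\,\|\bar u_h-V\|_\alpha+\|\lambda^{-1}r\|_{L^2}. \tag{12}$$

*Proof of (c).* Let $s\ge1$, $a=\bar u_h$ and $\langle k\rangle=(1+K)^{1/2}$. Symmetrising as in (10),

$$\frac{d}{dt}\|\langle\nabla\rangle^sa\|_\alpha^2\le C\sum_{p+q=k}|\hat a(p)\cdot q|\,|g|\,\big|\langle k\rangle^{2s}-\langle q\rangle^{2s}\big|\,|\hat a(q)|\,|\hat a(k)|.$$

We have the three bounds

$$|\hat a(p)\cdot q|\le|\hat a(p)|\min(|q|,|k|),\qquad\big|\langle k\rangle^{2s}-\langle q\rangle^{2s}\big|\le C|p|\langle k_+\rangle^{2s-1},\qquad|p|\min(|q|,|k|)\le k_-k_+ .$$

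The multiplier is therefore at most $Ck_-\langle k_+\rangle^{2s+6}$. Assign $s+3$ derivatives to each of the two larger frequencies. The sum is then bounded by

$$C\Big(\sum_k|k||\hat a(k)|\Big)\|a\|_{H^{s+3}}^2\le C\|a\|_{H^3}\|a\|_{H^{s+3}}^2 .$$

At fixed $\alpha$, the norm $\|\cdot\|_\alpha$ is equivalent to the $H^3$ norm, so the energy law bounds $\|a\|_{H^3}$. Every Sobolev norm thus grows at most exponentially, uniformly in $h$ and $\nu$.

Compactness gives a global smooth solution, and (12) with $h=0$ gives uniqueness. For $V=\Pi_h\bar u$, the uniform bounds make $r=O(h^m)$ in $L^2$. Then (12) gives the convergence estimate. ∎

*Proof of (d).* Put $w_h=\Pi_hw$ and $V=Lw_h$. The symbols satisfy $\lambda/\Lambda=N/\lambda\le1+\alpha|k|$, so $[V]\le CA$. The residual is

$$r=\Pi_h\big[\mathcal T(V,V)-N(w_h\cdot\nabla w_h)\big]+N\Pi_h(w_h\cdot\nabla w_h-w\cdot\nabla w).$$

After division by $\lambda$, the first part is $w_h\cdot\nabla w_h$ with the additional multiplier

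$$\frac{g-N(k)\Lambda(p)\Lambda(q)}{\lambda(k)\Lambda(p)\Lambda(q)}.$$

Both terms of the numerator equal $1+\alpha^2e_1+O(\alpha^4k_+^4)$ when $\alpha k_+\le1$. When $\alpha k_+\ge1$, the denominator is at least $c(\alpha k_+)^4$ and the multiplier is $O(\alpha^2k_+^2)$. In both cases it is at most $C(\alpha k_+)^4$. By Young's inequality this part contributes at most $C\alpha^4\|w\|_{H^5}^2$.

The second part contributes at most $C\|w_h\otimes w_h-w\otimes w\|_{H^2}\le Ch^4A^2$. Finally $\|w_h-w\|_{L^2}\le Ch^4A$. Gronwall's lemma applied to (12) gives (9). ∎

## 4 Limitations of Kelvin filtering in a mixing layer

The PK closure keeps the circulation theorem only for planar motion. We now show what is lost by keeping it for all motion. Subsection 4.1 states the result, subsection 4.2 constructs the rolls, and subsection 4.3 compares the mean flows.

### 4.1 Problem statement and result

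Fix an admissible filter and set $\varepsilon=\alpha/\kappa$. The flow occupies $y\in\mathbb R$ and is $2\pi$-periodic in $\zeta$. A box of fixed span is covered whenever that span is a multiple of $2\pi\varepsilon$. In this section $\langle\cdot\rangle$ is the spanwise average, and $L^2$ norms are taken per unit horizontal area. As in [1], the ***momentum thickness*** is

$$\delta=\frac14\int_{-\ell/2}^{\ell/2}\big(1-\langle\bar u_1\rangle^2\big)\,dy,$$

with $\ell$ fixed. Let $\delta_0$ be its value for the profile $\tanh y$. The laminar solution is $U=e^{\nu t\partial_y^2}\tanh y$.

For an integer $n\ge2$ and a time $T$, put

$$S(y)=\operatorname{sech}^2y,\qquad W(y,t)=S^n\,e^{-(T-t)S/2}.$$

The initial data are

$$\theta=\tanh y-\mu W(y,0)\cos\zeta,\qquad\Omega=\mu W(y,0)\sin\zeta. \tag{13}$$

**Theorem 2.** *There are positive constants $\mu_0,c,C$, depending only on the filter, $n$ and $\ell$, with the following property. Suppose that $\nu>0$ and*

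$$0<\mu\le\mu_0,\qquad T\ge1/\mu,\qquad\eta:=\alpha T^2+\nu T/\alpha^2\le\mu^3. \tag{14}$$

*(a) The Kelvin-filtered equations (2) with data (13) have a smooth solution on $[0,T]$, and*

$$\big|\bar u_2-\tfrac12\mu W\cos\zeta\big|\le C\mu^2W\qquad(0\le t\le T), \tag{15}$$

$$\big|\langle\bar u_1\rangle(y,T)-\big[1-(n-\tfrac12)\mu^2S^{2n-1}\big]\tanh y\big|\le C\mu^3. \tag{16}$$

*In particular, $\|\bar u_2(T)\|_{L^2}\ge c\mu$ and $\delta(T)\ge\delta_0+c\mu^2$.*

*(b) The Navier–Stokes, Leray and PK solutions with the same data satisfy, on $[0,T]$,*

$$\|u-(U,0,0)\|_{L^2}\le CT^{1-n},\qquad|\delta-\delta_0|\le C(T^{1-n}+\eta).$$

The amplitude $\mu$ does not depend on $\alpha$ or $\nu$. If $\alpha\to0$ and $\alpha^2Re\to\infty$, we can keep $\mu$ fixed and let $T\to\infty$ so slowly that $\eta\to0$. The initial perturbation then vanishes, while the error of the Kelvin-filtered model does not.

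The perturbation can also be made small in smooth norms. By (17) below and Cauchy's estimates, its $C^m$ norm is $O(\alpha^{-m}T^{-n})$. Choosing $T=\alpha^{-b}$ and $b(n-1)\ge2m$ gives the following.

**Corollary.** *Let $m\ge1$, $0<b<\frac12$ and $Re\ge\alpha^{-2-2b}$. For small $\alpha$ there are data within $O(\alpha^m)$ of the tanh layer in $C^m$ with the following property. Relative to the filtered Navier–Stokes solution, the Leray and PK models have $L^2$ error $O(\alpha^m)$ on $[0,\alpha^{-b}]$. At the final time, the Kelvin-filtered errors in velocity and momentum thickness exceed a positive constant independent of $\alpha$.*

### 4.2 Construction of the rolls

Rolls of amplitude one have gradients of order $1/\alpha$, so a direct Sobolev estimate is not uniform in $\alpha$. We divide out the local growth $W$ and work with analytic functions. The iteration follows Caflisch's proof of the Cauchy–Kowalewski theorem [21].

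**Norms.** Fix $\rho_0\in(0,\frac18]$ with $\tan(4\rho_0)\sup|H(1-H)|^{1/2}\le\frac14$. On the strip $\Sigma=\{|\operatorname{Im}y|\le2\rho_0\}$, the functions $S$ and $S'/S$ are bounded and $|\arg S|\le4\rho_0$. Hence, on $\Sigma$,

$$|W|\le C(1+T-t)^{-n},\qquad|W_y/W|\le CT. \tag{17}$$

By Cauchy's estimates, any bound on $\Sigma$ passes to $y$-derivatives on $|\operatorname{Im}y|\le\rho_0$. We use this without further comment.

For $f=\sum_jf_j(y)e^{ij\zeta}$ with holomorphic coefficients and $0<\rho\le\rho_0$, let

$$|f|_{m,\rho}=\sum_je^{\rho|j|}\sum_{l\le m}(1+|j|)^{m-l}\sup_{|\operatorname{Im}y|<\rho}|\partial_y^lf_j|.$$

Let $|f|^+_{m,\rho}$ be the same sum with one more factor $1+|j|$. For a pair $v=(v^1,v^2)$, with $v^1$ even and $v^2$ odd in $\zeta$, put $\|v\|_{m,\rho}=|v^1|^+_{m,\rho}+|v^2|_{m,\rho}$. The product rule and Cauchy's estimates give

$$|\{f,f'\}|_{1,\rho}\le C\big(|f|_{1,\rho}|f'|_{2,\rho}+|f|_{2,\rho}|f'|_{1,\rho}\big),\qquad\|v\|_{2,\rho}\le\frac{C\|v\|_{1,\rho'}}{\rho'-\rho}\quad(\rho<\rho'). \tag{18}$$

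The first inequality also holds with $+$ on every norm.

**The nonlocal operators.** Let $\mathcal A$ be either $L$ or, on harmonics $j\neq0$, the operator $L\partial_\zeta^2D^{-1}$. Both have the form

$$(\mathcal Af)_j(y)=\int f_j(y-\alpha r)\,dm_j(r),$$

where $m_j$ has mass $H_j=H(j\kappa)$ and an exponential moment bounded uniformly in $j$. For $L$ this follows from admissibility. The factor $\partial_\zeta^2D^{-1}$ averages $f_j(y-\varepsilon r)$ against the probability density $\frac12|j|e^{-|j||r|}$, which preserves both properties.

By (17), the ratio $Z=W(y-\alpha r,t)/W(y,t)$ satisfies $|Z-1|\le C\alpha T|r|e^{C\alpha T|r|}$ on $\Sigma$. Moreover,

$$(W^{-1}\mathcal AWf)_j-H_jf_j=\int(Z-1)f_j(y-\alpha r)\,dm_j+\int\big[f_j(y-\alpha r)-f_j(y)\big]\,dm_j .$$

The product $\alpha T$ is small by (14). Writing $\mathcal H$ for the multiplier $H_j$, we obtain

$$|W^{-1}\mathcal AWf|_{m,\rho}\le C|f|_{m,\rho}\quad(m=1,2),\qquad|W^{-1}\mathcal AWf-\mathcal Hf|_{1,\rho}\le C\alpha T|f|_{2,\rho}. \tag{19}$$

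The same bounds hold in the $+$ norms.

**The weighted equation.** With $\theta=U+\phi$, system (4) becomes

$$\begin{aligned}(\partial_t-\nu\Delta)\phi&=U_y\bar\psi_\zeta-\{\bar\psi,\phi\},\\(\partial_t-\nu\Delta)\Omega&=\bar U_y\phi_\zeta-U_y\bar\phi_\zeta-\{\bar\psi,\Omega\}+\{\bar\phi,\phi\}.\end{aligned} \tag{20}$$

Set $(\phi,\Omega)=Wv$. Since $W_t=\frac12SW$,

$$\partial_tv=\nu\Delta v+S\,(M-\tfrac12)v+Rv+B(v,v),\qquad v(0)=\mu v_*,\qquad v_*=(-\cos\zeta,\ \sin\zeta). \tag{21}$$

Here $M$ vanishes on the harmonic $j=0$. For $j\ne0$ it acts on $(ijv^1_j,v^2_j)$ by the matrix

$$M_j=\begin{pmatrix}0&H_j\\1-H_j&0\end{pmatrix}.$$

The linear remainder $R$ consists of three groups of terms:

- the differences estimated in (19);
- terms with coefficients $U_y-S$ and $\bar U_y-S$, which are $O(\nu T+\alpha)$ on $\Sigma$;
- the viscous terms $\nu(2W_y\partial_y+W_{yy})/W$, whose coefficients are $O(\nu T^2)$.

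The first equation of (20) gains a factor $1/j$ through $\bar\psi_\zeta$, and the second loses a factor $j$. The extra weight on $v^1$ accounts for both. Since $T(\alpha T+\nu T^2)\le\eta$, we get

$$\|Rv\|_{1,\rho}\le C\eta\,T^{-1}\|v\|_{2,\rho}. \tag{22}$$

Each term of $B$ has the form

$$W^{-1}\{Wf,Wf'\}=W\{f,f'\}+W_y(ff'_\zeta-f_\zeta f').$$

Also $|W^{-1}\bar\psi|^+_{m,\rho}\le C|v^2|_{m,\rho}$ by (19). Thus (17)–(19) give

$$\|B(v,v')\|_{1,\rho}\le C(1+T-t)^{-2}\big(\|v\|_{1,\rho}\|v'\|_{2,\rho}+\|v\|_{2,\rho}\|v'\|_{1,\rho}\big). \tag{23}$$

**The propagator.** Let $\beta_t$ be a real Brownian motion with variance $2\nu t$. The matrix $M_j$ is constant. The Feynman–Kac formula therefore gives the semigroup of $\nu\Delta+S(M-\frac12)$ as

$$(E(t)v)_j(y)=e^{-\nu j^2t/\varepsilon^2}\,\mathbb E\big[e^{\tau(M_j-1/2)}v_j(y+\beta_t)\big],\qquad\tau=\int_0^tS(y+\beta_s)\,ds,$$

in the coordinates above and with $M_0=0$. For $y\in\Sigma$ we have $|\arg\tau|\le4\rho_0$.

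Put $\gamma^2=H_j(1-H_j)\le\frac14$. Then $e^{\tau M_j}=\cosh\gamma\tau+\gamma^{-1}M_j\sinh\gamma\tau$. If $\frac14\le\gamma\le\frac12$, its norm is at most $Ce^{\operatorname{Re}\tau/2}$. Otherwise $\gamma$ is smaller or imaginary, and the choice of $\rho_0$ gives $|\operatorname{Re}\gamma\tau|\le\frac14\operatorname{Re}\tau$. The norm is then at most $C(1+|\tau|)e^{\operatorname{Re}\tau/4}$.

In either case $e^{\tau(M_j-1/2)}$ is bounded on $\Sigma$, uniformly in $j$, $t$ and the path. Consequently

$$\|E(t)v\|_{1,\rho}\le C\|v\|_{1,\rho}\qquad(t\ge0). \tag{24}$$

Since $H_1=\frac12$, we also have $Mv_*=\frac12v_*$ and $E(t)v_*=e^{-\nu t/\varepsilon^2}v_*$.

**The fixed point.** Let $\chi(t)=T^{-1}+(1+T-t)^{-2}$, whose integral over $[0,T]$ is at most 2. Define

$$d(t,\rho)=\rho_0-\rho-\frac{\rho_0}{4}\int_0^t\chi,\qquad\|v\|_X=\sup_{0\le t\le T,\ \rho>0,\ d>0}\big(\|v(t)\|_{1,\rho}+d^{1/2}\|v(t)\|_{2,\rho}\big).$$

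Put $\mathcal If(t)=\int_0^tE(t-s)f(s)\,ds$, and suppose that $\|f\|_{1,\rho}\le\chi d^{-1/2}$. Note that $\chi=-(4/\rho_0)\partial_td$. Using (24), and (18) with $\rho'=\rho+\frac12d(s,\rho)$, we find

$$\|\mathcal If\|_{1,\rho}\le C\int_0^t\chi d^{-1/2}\,ds\le C,\qquad\|\mathcal If\|_{2,\rho}\le C\int_0^t\chi d^{-3/2}\,ds\le Cd(t,\rho)^{-1/2}.$$

Combining this with (22) and (23),

$$\|\mathcal IRv\|_X\le C\eta\|v\|_X,\qquad\|\mathcal IB(v,v')\|_X\le C\|v\|_X\|v'\|_X .$$

These constants are independent of $T$, $\alpha$ and $\nu$.

For small $\mu_0$, the map $v\mapsto\mu E(t)v_*+\mathcal I(Rv+B(v,v))$ is therefore a contraction on a ball of radius $C\mu$. It preserves parity and reality. Its fixed point is analytic in space and solves (21) classically. We have $d(t,\rho_0/4)\ge\rho_0/4$ and $\nu T/\varepsilon^2\le C\eta$, so

$$\sup_{0\le t\le T}\|v(t)-\mu v_*\|_{1,\rho_0/4}\le C\mu(\mu+\eta)\le C\mu^2. \tag{25}$$

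The perturbation $Wv$ decays exponentially in $y$ with all its derivatives. It is unique among smooth solutions with perturbation in Sobolev spaces, by the usual $L^2$ estimates for the differences of velocity and vorticity.

### 4.3 Mean flow and momentum thickness

*Proof of Theorem 2(a).* By (25) and (19), on $|\operatorname{Im}y|<\rho_0/4$,

$$\phi=W\big(-\mu\cos\zeta+O(\mu^2)\big),\qquad\bar u_2=-\bar\psi_\zeta=W\big(\tfrac12\mu\cos\zeta+O(\mu^2)\big).$$

This proves (15). On the same strip, the momentum flux is

$$J=\langle\bar u_2\phi\rangle=W^2\big(-\tfrac14\mu^2+O(\mu^3)\big).$$

Averaging (20) gives $(\partial_t-\nu\partial_y^2)\langle\phi\rangle=-\partial_yJ$, with zero initial data. By (17), $J$ and its derivatives are $O(\mu^2(1+T-t)^{-2n})$ on the real axis. The heat semigroup in Duhamel's formula therefore changes the result by only $O(\mu^2\nu T)$. Moreover,

$$\int_0^TW^2\,dt=S^{2n-1}(1-e^{-ST})=S^{2n-1}+O(T^{1-2n})\quad\text{on }\Sigma.$$

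Using (14), we obtain

$$\langle\phi\rangle(T)=\tfrac14\mu^2\,\partial_yS^{2n-1}+O(\mu^3)=-(n-\tfrac12)\mu^2S^{2n-1}\tanh y+O(\mu^3).$$

Filtering changes the main term by $O(\alpha)$, and $\bar U=\tanh y+O(\eta)$. This proves (16). Finally,

$$\delta(T)-\delta_0=\tfrac12(n-\tfrac12)\mu^2\int_{-\ell/2}^{\ell/2}S^{2n-1}\tanh^2y\,dy+O(\mu^3)\ge c\mu^2. \qquad∎$$

*Proof of Theorem 2(b).* The bounds $e^{-2|y|}\le S\le4e^{-2|y|}$ give $\|W(\cdot,0)\|_{L^2}\le CT^{-n}$. The initial perturbation is thus $O(T^{-n})$ in $L^2$, and so is $\alpha$ times its gradient.

In each of the three systems, the cross-flow $u_\perp=(u_2,u_3)$ solves a closed two-dimensional viscous equation and $\phi$ solves a linear one. The solutions are therefore global; for the PK closure this uses the estimate in the proof of Theorem 1(c).

For the Leray model, $\|u_\perp\|_{L^2}$ does not increase, and

$$(\partial_t+\bar u_\perp\cdot\nabla-\nu\Delta)\phi=-\bar u_2U_y .$$

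Hence $\|\phi(t)\|_{L^2}\le C(1+t)T^{-n}$. The Navier–Stokes case is the same without the filter.

For the PK closure, (10) and (11) remain valid with Fourier integrals in $y$. So $\|\bar u_\perp\|_\alpha$ does not increase, and

$$N\Lambda(\partial_t-\nu\Delta)\bar\phi+\mathcal T(\bar u_\perp,\bar\phi)=-\mathcal T(\bar u_\perp,\bar U).$$

Since $[\bar U]\le C\int(1+|q|)|\hat S(q)|\,dq\le C$, we again get $\|\phi(t)\|_{L^2}\le\|\bar\phi(t)\|_\alpha\le C(1+t)T^{-n}$.

The bound on $\delta$ follows from the Cauchy–Schwarz inequality and $\bar U=\tanh y+O(\eta)$. ∎

## 5 Concluding remarks

### 5.1 Summary of results

The planar accuracy of LANS-α and its spurious production of rolls come from separable parts of its nonlinearity. For the Helmholtz filter, the three models compare as follows.

| | Leray | LANS-α | PK |
|---|---|---|---|
| Order of consistency, planar flow | 2 | 4 | 4 |
| Order of consistency, three dimensions | 2 | 2 | 4 |
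| Filtered Kelvin theorem | no | all flows | planar flows |
| Norm of $\bar u$ bounded by the energy | $H^2$ | $H^1$ | $H^3$ |
| Spurious streamwise rolls | no | yes | no |

The $H^3$ bound makes the transport velocity Lipschitz, and this is what gives regularity uniformly in the Reynolds number. Theorem 2 concerns the undiscretised equations, so the error it describes cannot be removed by refining the grid.

### 5.2 Comparison with the simulations and outlook

The analysis suggests a reading of [1], which we do not claim to have proved. The early roll-up is nearly planar, and there (3) favours LANS-α. The Simpson filter has $H=\frac12$ at a wavelength of 1.5 filter widths. That wavelength spans three cells on the coarsest grid of [1] and nine on the finest, which may explain the sensitivity of LANS-α to resolution.

The results have limits. Estimate (9) concerns smooth flow and a spectral discretisation, and says nothing about the statistics of developed turbulence. Theorem 2 uses specially prepared, streamwise-independent data and does not treat their competition with Kelvin–Helmholtz modes. The PK stress also takes more products to evaluate than either earlier stress. Its cost and statistical accuracy in turbulent mixing remain to be measured by simulation.

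## References

1. B. J. Geurts and D. D. Holm, Leray and LANS-α modelling of turbulent mixing, *J. Turbul.* 7 (2006); arXiv:nlin/0504038.
2. J. Leray, *Acta Math.* 63 (1934).
3. A. Cheskidov, D. D. Holm, E. Olson and E. S. Titi, *Proc. R. Soc. A* 461 (2005).
4. D. D. Holm, J. E. Marsden and T. S. Ratiu, *Adv. Math.* 137 (1998).
5. C. Foias, D. D. Holm and E. S. Titi, *J. Dynam. Differential Equations* 14 (2002).
6. J. Pietarila Graham, D. D. Holm, P. D. Mininni and A. Pouquet, Highly turbulent solutions of LANS-α and their LES potential, arXiv:0704.1928.
7. J. Pietarila Graham, D. D. Holm, P. D. Mininni and A. Pouquet, Three regularization models of the Navier–Stokes equations, arXiv:0709.0208.
8. J. S. Linshiz and E. S. Titi, On the convergence rate of the Euler-α, an inviscid second-grade complex fluid, model to the Euler equations, arXiv:0911.1846.
9. J. Schindler and E. Wiedemann, The nonlocal-to-local limit for the inviscid Leray-α equations, arXiv:2601.14813.
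10. Y. Cao and E. S. Titi, *Numer. Funct. Anal. Optim.* 30 (2009).
11. J. Connors, *Numer. Methods Partial Differential Equations* 26 (2010).
12. W. Layton and R. Lewandowski, *Anal. Appl.* 6 (2008).
13. L. G. Rebholz, *J. Math. Anal. Appl.* 342 (2008).
14. R. Verstappen, *Comput. Fluids* 37 (2008).
15. Y. Cao, E. M. Lunasin and E. S. Titi, *Commun. Math. Sci.* 4 (2006); arXiv:physics/0608096.
16. B. R. Fabijonas and D. D. Holm, Mean effects of turbulence on elliptic instability in fluids, arXiv:nlin/0208027; see also *Phys. Fluids* 16 (2004).
17. H. Giesekus, *Rheol. Acta* 5 (1966).
18. F. J. Lockett, *Int. J. Eng. Sci.* 7 (1969).
19. A. Michalke, *J. Fluid Mech.* 19 (1964).
20. H. B. Squire, *Proc. R. Soc. A* 142 (1933).
21. R. E. Caflisch, *Bull. Amer. Math. Soc.* 23 (1990).
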